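\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}

\title{Approximately Optimal Bundling in Oligopoly \\ via Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal sells $m$ items to an additive buyer with independent values. She commits to a menu, and then $m$ competitors, one for each item, post their prices. Is there always a simple menu that is approximately optimal? Babaioff, Cai and Lucier found one under conditions on the value distributions. They left the general case open, and asked whether a partition menu suffices and can be found in polynomial time.

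We answer both questions affirmatively in the Stackelberg game with lotteries. For every product distribution we construct, in polynomial time, a partition menu that delivers each purchased bundle with probability $1/2$. It has an equilibrium that earns a constant fraction of the highest revenue of any randomized menu at any equilibrium. We also show that partition menus cannot match this benchmark at \emph{every} equilibrium, and we give two guarantees that do hold at every equilibrium. One of them attains a $1-o(1)$ fraction of the optimal revenue for many i.i.d.\ items.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A firm with a broad catalog usually has a specialist rival for each product in it. The specialists can observe the firm's offers and undercut them, but only the firm can sell bundles. Without the rivals, its problem would be well understood. For an additive buyer with independent values, the better of selling separately and selling the grand bundle is within a constant factor of the best randomized mechanism, whatever the distributions are~\cite{BILW14}.

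Babaioff, Cai and Lucier~\cite{BCL24} began the search for such a theorem under competition. They showed that a deterministic menu earns at most the \emph{truncated welfare}, the expected sum of the values after each is capped at its largest monopoly price. They also showed that a price on the grand bundle earns a third of this amount, provided that every distribution is sufficiently price-sensitive and the truncated welfare has large variance. Without such conditions, the grand bundle can lose a factor of order $m$. They left open how to construct an approximately optimal menu for general distributions. In particular, they asked whether it is enough to partition the items and price each part, and whether such a menu can be found in polynomial time.

We approach this problem with an idea that Lucier and Saxena~\cite{LS25} developed for two sellers of a single good. If the leader delivers the good only with probability $1/2$, then her rival can keep half of his monopoly revenue by ignoring her, so a deep price cut no longer pays. A leader with many goods can get much more from this idea. When her lottery is for a large bundle, the buyer takes it almost regardless of any one rival's price, and then even a cut that costs the rival very little does not pay. We show that this effect accounts, up to a constant factor, for all the revenue that she can obtain.

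\paragraph{Model}
We use the market of~\cite{BCL24} and allow the principal to offer lotteries, as in~\cite{LS25}. The principal commits to a menu of lotteries over bundles. The competitors then post prices simultaneously, playing a mixed Nash equilibrium. The buyer selects one menu entry, sees its outcome, and may buy any missing item from its competitor. We write $\OPT$ for the supremum of the principal's revenue over all menus and all equilibria.

\paragraph{Results}
A \emph{half-lottery partition menu} lists disjoint bundles and sells one ticket for each. A ticket wins its bundle with probability $1/2$. Our main result is that these menus are approximately optimal. It assumes only that each item has a monopoly price.

\begin{theorem}
\label{thm:main-informal}
For every product distribution, some half-lottery partition menu has an equilibrium in which the principal earns at least $\OPT/150$. For explicitly given finite distributions, the menu can be computed in polynomial time.
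\end{theorem}

The guarantee holds throughout a set of price profiles that contains the monopoly prices and is closed under best responses. It therefore also holds at every step of best-response dynamics that start from the prices in force before the principal arrived. Lotteries are essential, since with one item every deterministic menu earns $0$.

The main difficulty is to bound $\OPT$. The truncated welfare does not serve, as it can exceed $\OPT$ by a factor of $\Omega(\log m)$. We introduce caps that depend on the whole market. Roughly, item $i$ counts up to value $T$ if, for some $k$, pricing below $T$ would cost competitor $i$ a $2^{-k}$ fraction of his monopoly revenue, and the expected number of such items with value at least $T$ is $\Omega(k)$.

\begin{lemma}[Key Lemma]
\label{lem:key-informal}
Up to a constant factor, $\OPT$ is at most the expected welfare under these caps plus the sum of the single-item monopoly revenues.
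\end{lemma}

Theorem~\ref{thm:main-informal} departs from the conventions of~\cite{BCL24} in two respects. Both the menu and the benchmark may randomize, and the principal is credited with her preferred equilibrium, whereas~\cite{BCL24} evaluates a menu at its worst one. The second departure is necessary for this benchmark: there are instances with $\OPT=\Omega(m\log m)$ in which every partition menu, with any winning probabilities, has an equilibrium of revenue $O(m)$ (Proposition~\ref{prop:selection}).

We give two results for the worst equilibrium. Let $\OPT_\eps$ be the most that any menu can guarantee when each competitor optimizes only up to an $\eps$ fraction of his monopoly revenue.

\begin{theorem}
\label{thm:robust}
For every product distribution and every $\eps\in(0,1)$, either separate lotteries for the items or a single lottery for the grand bundle earns at least $\OPT_\eps/(37+8/\eps)$ at every (exact) equilibrium.
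\end{theorem}

\begin{theorem}
\label{thm:large-informal}
Let the values be i.i.d.\ from any fixed distribution. As $m\to\infty$, a menu of lotteries for the grand bundle earns $(1-o(1))\,\OPT$ at every equilibrium.
\end{theorem}

For comparison, the guarantee of~\cite{BCL24} for many i.i.d.\ items is $1/3$, and it assumes a unique monopoly price that exceeds the smallest positive value.

\paragraph{Proof Techniques}
The principal faces a buyer whose value for item $i$ is effectively capped at competitor $i$'s price. As in~\cite{LS25}, she is a monopolist for a distorted distribution that depends on her own menu. For the lower bound, we group items by their caps. We price each group so that the chance of not selling it is smaller than the fraction of revenue that a competitor loses by pricing below the cap.

For the upper bound we run this reasoning backwards. If a price cut is nearly free for competitor $i$, then in equilibrium it must win him almost no demand. The principal's allocation of item $i$ is therefore nearly flat in the buyer's value for that item. Flatness in each coordinate separately does not immediately limit revenue, because the allocation of one item can depend on the values of the others. We use convexity to show that it does. The buyer's chosen entry stays nearly optimal when all the flat coordinates are lowered together, and the error from the $j$th coordinate is multiplied by at most $4^j$. Our caps ensure that, above them, the errors decay faster than this factor grows.

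\subsection{Related Literature}

The closest work is~\cite{BCL24}, from which we take the market, the open problem, and the factorization~\eqref{eq:payoff} of a competitor's payoff. Earlier work on bundling against single-product rivals mostly concerns two goods and entry deterrence~\cite{Whi90,Nal04}.

Lucier and Saxena~\cite{LS25} show that a leader with one good can earn a quarter of the monopoly revenue for regular distributions, even against a rival who may himself use lotteries. Our separate lotteries are their mechanism applied item by item, and the menu behind Theorem~\ref{thm:large-informal} is modeled on their menu that equalizes the rival's revenue across prices. Babaioff, Grofman, Lucier and Saxena~\cite{BGLS26} find the exactly optimal mechanisms for two substitute goods with known values. Neither paper studies bundling. Softening price competition by rationing one's own sales goes back to Gelman and Salop~\cite{GS83}.

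We also use standard tools from monopoly pricing~\cite{HN17}. Lemma~\ref{lem:revenue} combines the core--tail decomposition~\cite{LY13,BILW14}, the separate treatment of the buyer's favorite item~\cite{CDW16}, and the repair of approximate incentives by discounting prices~\cite{BBHM05,RW15}. The exponential smoothing in Section~\ref{sec:large} limits each competitor's influence in the manner of differential privacy~\cite{MT07}.

\subsection{Roadmap}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:stackelberg} proves Theorem~\ref{thm:main-informal} from the Key Lemma, whose proof occupies Sections~\ref{sec:flat} through~\ref{sec:complete}. Section~\ref{sec:every} treats the worst equilibrium, and Section~\ref{sec:conclusion} lists open problems.

\section{Model and Preliminaries}
\label{sec:model}

There are $m$ items and one risk-neutral additive buyer, whose values $v_1,\dots,v_m\ge0$ are independent and have known distributions. The principal can supply every item, and competitor $i$ can supply item $i$. There are no production costs.

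\paragraph{Revenue Curves.}
Let $\Gamma_i(t)=t\Pr[v_i\ge t]$. This function is upper semicontinuous. As in~\cite{BCL24}, we assume throughout that it attains a positive maximum $R_i$, and we put $R=\sum_iR_i$. We often use the bound $\Pr[v_i\ge t]\le R_i/t$. For $\delta\in[0,1]$ define
\[
\rho_i(\delta)=\min\{t\ge0:\Gamma_i(t)\ge(1-\delta)R_i\}.
\]
Thus $\rho_i$ is non-increasing, $\rho_i(1)=0$, and $r_i:=\rho_i(0)$ is the smallest monopoly price.

\paragraph{Menus and Timing.}
A \emph{menu} is a compact set $M\subseteq[0,1]^m\times\mathbb{R}_{\ge0}$ containing $(0,0)$. An entry $(x,p)$ costs $p$ and delivers item $i$ with probability $x_i$.
\begin{enumerate}
\item The principal commits to $M$.
\item The competitors independently choose real prices $q_i\ge0$, possibly at random.\footnote{In~\cite{BCL24} prices lie on an arbitrarily fine grid, so that equilibria exist. We allow all real prices and prove existence for the menus that we construct.}
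\item The buyer sees $M$, $q$ and $v$, selects one entry, and observes its outcome.
\item He buys each missing item $i$ from competitor $i$ if $v_i\ge q_i$.
\end{enumerate}
The buyer would gain nothing by visiting a competitor earlier. His utility from $(x,p)$ is $\sum_i(v_i-q_i)^++x\cdot w-p$, where
\[
w_i=\min(v_i,q_i)
\]
is his \emph{effective value}. The $w_i$ are independent. He selects an entry that maximizes $x\cdot w-p$. He breaks ties toward the smallest payment, as in~\cite{BCL24}, and then by any measurable rule.

For $y\in\mathbb{R}^m$ let $u(y)=\max_{(x,p)\in M}(x\cdot y-p)$. This function is non-negative, non-decreasing and convex, and the selected $x$ is a subgradient of $u$ at $w$. Writing $\partial_i^-$ for the left partial derivative, we therefore have, for every $t$,
\begin{equation}
\label{eq:subgradient}
x_i\ge\partial_i^-u(t,w_{-i})\ \text{ if }w_i\ge t,
\qquad
x_i\le\partial_i^-u(t,w_{-i})\ \text{ if }w_i<t.
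\end{equation}

\paragraph{Equilibrium.}
Given the strategies of the others, competitor $i$'s payoff from the price $q_i$ is
\begin{equation}
\label{eq:payoff}
\Gamma_i(q_i)\cdot\E[\,1-x_i\mid v_i\ge q_i\,],
\end{equation}
read as $0$ when $\Gamma_i(q_i)=0$. In an \emph{equilibrium}, each competitor's price almost surely maximizes~\eqref{eq:payoff}. In an \emph{$\eps$-equilibrium}, it is almost surely within $\eps R_i$ of the supremum. The principal's revenue is $\E[p]$, and
\[
\OPT=\sup_M\ \sup_{\text{equilibria}}\E[p],
\qquad
\OPT_\eps=\sup_M\ \inf_{\eps\text{-equilibria}}\E[p].
\]

\paragraph{Partition Menus.}
A \emph{ticket} $(S,z,P)$, with $z\in(0,1]$ and $P>0$, costs $zP$ and delivers the bundle $S$ with probability $z$. A \emph{partition menu} offers tickets for disjoint bundles, and the buyer may take any subset of them. He takes $(S,z,P)$ exactly when $w(S):=\sum_{i\in S}w_i>P$. The competitors' game then splits into one game for each bundle, and a competitor whose item is not offered can simply charge $r_i$. A half-lottery partition menu has $z=1/2$ on every ticket.

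\paragraph{Two Tools.}
The following routine facts are proved in Appendix~\ref{app:tools}.

\begin{lemma}
\label{lem:chernoff}
Let $Y$ be a sum of independent random variables with values in $[0,T]$, where $T>0$. For all $\lambda\ge0$, we have $\Pr[Y\le\E[Y]/2-\lambda T]\le2^{-\lambda}$.
\end{lemma}

\begin{lemma}
\label{lem:exists}
Suppose that the principal delivers each item of $S$ with probability $\phi(w(S))$, where $\phi$ is non-decreasing and left-continuous. Let $T\ge0$. Suppose that for each $i\in S$, whenever the other competitors in $S$ charge at least $T$, every price below $T$ is strictly worse for $i$ than $r_i$. Then the game among the competitors in $S$ has an equilibrium in which all prices are at least $T$.
\end{lemma}

Taking $T=0$ shows that every menu constructed in this paper has an equilibrium.

\section{The Stackelberg Setting}
\label{sec:stackelberg}

We now state our main result precisely.

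\begin{theorem}[Formal version of Theorem~\ref{thm:main-informal}]
\label{thm:main}
For every product distribution, there are a half-lottery partition menu and floors $f_i\le r_i$ with the following properties.
\begin{enumerate}
\item[(a)] If $q_j\ge f_j$ for all $j\ne i$, then every price below $f_i$ is strictly worse for competitor $i$ than $r_i$.
\item[(b)] If $q_i\ge f_i$ for all $i$, then the principal earns at least $\OPT/150$.
\item[(c)] There is an equilibrium in which $q_i\ge f_i$ for all $i$.
\end{enumerate}
For finite distributions given by lists of rational values and probabilities, the menu can be computed in polynomial time.
\end{theorem}

We first define the benchmark. Let $\mathcal{T}=\{R2^{-j}:j=0,1,\dots,\lceil\log_2m\rceil\}$ be the set of \emph{scales}. For integers $k\ge0$ and scales $T$, put $t_{i,k}=\rho_i(2^{-k})$ and
\[
n(T,k)=\sum_{i\,:\,t_{i,k}\ge T}\Pr[v_i\ge T],
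\qquad
h(T)=\max\{k\ge0:n(T,k)\ge16k\}.
\]
Note that $h(T)\le m/16$. Item $i$ is \emph{eligible} at $T$ if $t_{i,h(T)}\ge T$. Since $t_{i,0}=0$, this requires $h(T)\ge1$. Since $n(R,k)\le1$ for all $k$, no item is eligible at $R$. The \emph{cap} $\tau_i$ is the largest scale at which $i$ is eligible, or $0$ if there is none. Define
\[
B=\sum_i\E[\min(v_i,\tau_i)].
\]

\begin{lemma}[Formal version of Lemma~\ref{lem:key-informal}]
\label{lem:key}
For every product distribution, $\OPT\le2B+28R$.
\end{lemma}

We defer the proof and first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We give one menu for each term of the bound. Under any half-lottery partition menu we have $x_i\le1/2$, so the price $r_i$ earns competitor $i$ at least $R_i/2$.

\medskip\noindent\textbf{Separate lotteries.}
Let $f_i=\rho_i(1/2)$, and offer the tickets $(\{i\},\frac12,\frac78f_i)$. A price below $f_i$ earns less than $R_i/2$ whatever the others do, which gives (a). If $q_i\ge f_i$, then ticket $i$ sells whenever $v_i\ge f_i$. The revenue is then at least
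\begin{equation}
\label{eq:separate}
\sum_i\tfrac7{16}\Gamma_i(f_i)\ge\tfrac7{32}R.
\end{equation}

\medskip\noindent\textbf{One bundle for each scale.}
For $T\in\mathcal{T}$ let
\[
S_T=\{i:\tau_i=T\},\qquad
Y_T=\sum_{i\in S_T}\min(v_i,T),\qquad
P_T=\tfrac12\E[Y_T]-2T\,h(T).
\]
Offer the ticket $(S_T,\frac12,P_T)$ whenever $P_T>0$. Put $f_i=\tau_i$ for the offered items and $f_i=0$ for the rest.

To check (a), take an offered item $i\in S_T$ and write $h=h(T)\ge1$. Suppose that the other competitors in $S_T$ charge at least $T$. The buyer declines the ticket only if $\sum_{j\in S_T\setminus\{i\}}\min(v_j,T)\le P_T$. This event is independent of $v_i$ and implies $Y_T\le P_T+T$. By Lemma~\ref{lem:chernoff}, its probability is at most $2^{-(2h-1)}\le2^{-h}$. A price $q_i<T\le t_{i,h}$ has $\Gamma_i(q_i)<(1-2^{-h})R_i$. By~\eqref{eq:payoff}, it earns at most
\[
(1-2^{-h})R_i\cdot\frac{1+2^{-h}}2<\frac{R_i}2 .
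\]

Next we bound the revenue. The intervals $(T/2,T]$ are disjoint, and every item eligible at $T$ has $\tau_i\ge T$. Hence
\[
B=\int_0^\infty\sum_{i\,:\,\tau_i\ge t}\Pr[v_i\ge t]\diff t
\ \ge\ \sum_{T\in\mathcal T}\frac T2\,n(T,h(T))
\ \ge\ 8\sum_{T\in\mathcal T}T\,h(T).
\]
As $\sum_T\E[Y_T]=B$, it follows that $\sum_TP_T\ge B/2-B/4=B/4$. When all prices are at least their floors, Lemma~\ref{lem:chernoff} shows that each offered ticket sells with probability at least $1-2^{-2h(T)}\ge3/4$. The revenue is then at least $\frac38\sum_T\max(P_T,0)\ge\frac3{32}B$.

\medskip\noindent\textbf{Choosing between them.}
Take the menu with the larger guarantee, $L=\max(\frac3{32}B,\frac7{32}R)$. Lemma~\ref{lem:key} gives $\OPT\le(\frac{64}3+128)L\le150L$, which is (b). Part (c) follows from (a) and Lemma~\ref{lem:exists}, applied to each bundle. For finite distributions each $\Gamma_i$ is piecewise linear, and the construction needs $t_{i,k}$ only for $k\le m$. So it runs in polynomial time.
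\end{proof}

The proof also shows that $\OPT=\Theta(B+R)$.

\subsection{Equilibrium Allocations Are Nearly Flat}
\label{sec:flat}

We turn to Lemma~\ref{lem:key}. Fix a menu and a profile of mixed prices. Let $(x(w),p(w))$ be the conditional expectation of the selected entry given $w$. We choose a version that always lies in the convex hull of the entries optimal at $w$, so that it satisfies~\eqref{eq:subgradient}. Define
\[
\ell_w(y)=x(w)\cdot y-p(w),\qquad \Delta(w,y)=u(y)-\ell_w(y).
\]
The \emph{regret} $\Delta(w,y)$ is what type $y$ loses by copying type $w$. It is non-negative, convex in $y$, and zero at $y=w$.

The next lemma is the only place where the proof uses the equilibrium condition.

\begin{lemma}
\label{lem:flat}
Fix an equilibrium, an item $i$ and $\delta\in[0,1]$. We can write $x_i(w)=b_i(w_{-i})+g_i(w)$, where $g_i(w)\ge0$ whenever $w_i\ge\rho_i(\delta)$, and $\E[g_i(w)\mid w_i]\le\delta$ almost surely.
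\end{lemma}

\begin{proof}
For $\delta=1$ take $b_i=0$. Otherwise let $t=\rho_i(\delta)>0$ and $b_i(w_{-i})=\partial_i^-u(t,w_{-i})$. The sign condition follows from~\eqref{eq:subgradient}. Put $\beta(s)=\E[\partial_i^-u(s,w_{-i})]\in[0,1]$. It remains to show that $\E[x_i\mid w_i]\le\beta(t)+\delta$, and we may assume that $\beta(t)+\delta<1$.

By~\eqref{eq:subgradient}, a price $t'<t$ earns competitor $i$ at least $t'\Pr[v_i\ge t](1-\beta(t))$. Letting $t'\uparrow t$, we see that his equilibrium payoff is at least
\[
(1-\delta)R_i(1-\beta(t))\ge R_i(1-\beta(t)-\delta)>0.
\]
Almost every price $q$ that he uses earns this payoff, so it has $\Gamma_i(q)>0$. Let $\xi(q)=\E[x_i\mid q_i=q,\ v_i\ge q]$. The payoff of $q$ is at most $R_i(1-\xi(q))$, and thus $\xi(q)\le\beta(t)+\delta$.

Now condition on $q_i=q$ and on $w_i$. If $w_i=q$, the conditional mean of $x_i$ is $\xi(q)$. If $w_i<q$, the two halves of~\eqref{eq:subgradient} show that it is at most $\beta(q)\le\xi(q)$. Averaging over $q_i$ completes the proof.
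\end{proof}

\subsection{Lowering Many Flat Coordinates at Once}

The following statement concerns only convex functions. The point is that the coefficient of coordinate $i$ depends on its position $i$, and not on the dimension $d$.

\begin{lemma}
\label{lem:rigid}
Let $w_1,\dots,w_d$ be independent non-negative random variables, and let $u\colon\mathbb{R}^d\to\mathbb{R}$ be convex. Let $\ell_w\le u$ be a measurable family of affine functions with $\ell_w(w)=u(w)$. Suppose that the gradient $x(w)$ of $\ell_w$ satisfies $x_i(w)=b_i(w_{-i})+g_i(w)$, with $g_i(w)\ge0$ almost surely. Suppose also that $\Pr[w_i\le c_i]\ge\alpha>0$ for all $i$, and put $\bar w_i=\E[w_i\mid w_i\le c_i]$. Then
\[
\E[u(\bar w)-\ell_w(\bar w)]\le\sum_{i=1}^d(2/\alpha)^i\,\E[g_i(w)\,w_i].
\]
\end{lemma}

\begin{proof}
Write $\Delta(w,y)=u(y)-\ell_w(y)$ and $D_i(w)=\Delta\big(w,(w_{<i},\bar w_{\ge i})\big)$. Then $D_{i}\ge0$ and $D_{d+1}=0$, and we must bound $\E[D_1]$.

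Fix $i$. Obtain $w'$ from $w$ by replacing $w_i$ with an independent copy $w_i'$, and let
\[
y=(w_{<i},w_i,\bar w_{>i}),\qquad y'=(w_{<i},w_i',\bar w_{>i}).
\]
These two points differ only in coordinate $i$, so
\[
\Delta(w,y')=\Delta(w',y')+\big(\ell_{w'}(y)-\ell_w(y)\big)+\big(x_i(w')-x_i(w)\big)(w_i'-w_i).
\]
The first term is $D_{i+1}(w')$. The second is at most $u(y)-\ell_w(y)=D_{i+1}(w)$. In the third, $b_i$ cancels, and the term is at most $g_i(w')w_i'+g_i(w)w_i$. Since $w'$ has the same law as $w$,
\[
\E[\Delta(w,y')]\le2\,\E[D_{i+1}]+2\,\E[g_i(w)w_i].
\]
Because $\Delta(w,\cdot)$ is convex and non-negative, we also have
\[
D_i(w)\le\E[\Delta(w,y')\mid w,\ w_i'\le c_i]\le\tfrac1\alpha\,\E[\Delta(w,y')\mid w].
\]
Thus $\E[D_i]\le\frac2\alpha\big(\E[D_{i+1}]+\E[g_i(w)w_i]\big)$. Unrolling this recursion proves the lemma.
\end{proof}

\subsection{From Regret to Revenue}

If a much lower type is nearly content with the entry that type $w$ selects, then that entry cannot be expensive. The next lemma says this, and also disposes of the values above $R$. It holds for every profile of independent mixed prices.

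\begin{lemma}
\label{lem:revenue}
Let $\tilde w\in\mathbb{R}^m_{\ge0}$ be a function of $w$ such that $\tilde w_i=w_i$ whenever $w_i>R$. Then
\[
\E[p(w)]\le4R+2\,\E[\Delta(w,\tilde w)]+2\,\E\Big[\sum_{i\,:\,w_i\le R}\tilde w_i\Big].
\]
\end{lemma}

\begin{proof}
If $\max_iw_i>R$, let $y$ keep one largest coordinate of $w$ and set the others to $0$. Otherwise let $y=0$. Then $y\le\tilde w$. Since $u$ is non-decreasing and $x(w)\in[0,1]^m$, we have $\Delta(w,y)\le\Delta(w,\tilde w)+\|\tilde w-y\|_1$.

Given $w_i=s>R$, coordinate $i$ is discarded only if some other $w_j$ is at least $s$. This has probability at most $R/s$. So the discarded coordinates above $R$ have expected sum at most $R\sum_i\Pr[w_i>R]\le R$, and
\begin{equation}
\label{eq:regret-y}
\E[\Delta(w,y)]\le\E[\Delta(w,\tilde w)]+R+\E\Big[\sum_{i\,:\,w_i\le R}\tilde w_i\Big].
\end{equation}

Now halve all prices. Let $(x^*,p^*)\in M$ maximize $x\cdot y-p/2$, chosen as a function of $y$. Then
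\[
x^*\cdot y-p^*/2\ge x(w)\cdot y-p(w)/2,
\qquad
x(w)\cdot y-p(w)\ge x^*\cdot y-p^*-\Delta(w,y).
\]
Adding these gives $p(w)\le p^*+2\Delta(w,y)$.

On the $i$th coordinate axis, the halved menu is a truthful and individually rational single-item mechanism in which type $0$ pays nothing. Such a mechanism earns at most $\sup_t t\Pr[y_i\ge t]$ from the random value $y_i$~\cite{Mye81}, and this is at most $R_i$ because $y_i\le v_i$. As $y$ has at most one nonzero coordinate, $\E[p^*/2]\le R$. Combining this with~\eqref{eq:regret-y} proves the lemma.
\end{proof}

\subsection{Completing the Proof of Lemma~\ref{lem:key}}
\label{sec:complete}

\begin{proof}
Fix a menu and an equilibrium. We construct $\tilde w$ and bound the terms of Lemma~\ref{lem:revenue} in four steps.

\medskip\noindent\textbf{Step 1: Ordering the items by flatness.}
Let $s_i$ be the smallest scale larger than $\tau_i$. It exists because no item is eligible at $R$. We have $s_i=2\tau_i$ if $\tau_i>0$, and $s_i\le R/m$ otherwise. Put
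\[
\theta_i=\Pr[v_i\ge s_i],\qquad k_i=\max\{k\in\{0,\dots,m\}:t_{i,k}<s_i\}.
\]
Item $i$ is not eligible at $s_i$, so $k_i\ge h(s_i)$. We claim that for every integer $k\ge0$,
\begin{equation}
\label{eq:count}
\sum_{i\,:\,k_i\le k}\theta_i\le16(k+1).
\end{equation}
This is clear if $k\ge m$ or if the sum is empty. Otherwise let $T=\min\{s_i:k_i\le k\}$. The item that attains this minimum shows that $h(T)\le k$. Every item in the sum has $t_{i,k+1}\ge s_i\ge T$ and $\theta_i\le\Pr[v_i\ge T]$. The sum is thus at most $n(T,k+1)$, which is less than $16(k+1)$ because $k+1>h(T)$.

Relabel the items so that $k_1\le\dots\le k_m$.

\medskip\noindent\textbf{Step 2: Choosing the coordinates to lower.}
Let $\sigma_i=256R_i/\theta_i$, with $\sigma_i=\infty$ if $\theta_i=0$. Then $\sigma_i\ge s_i>t_{i,k_i}$. Call item $i$ \emph{active} if $\sigma_i\le w_i\le R$. Let $a_i$ be the probability of this event, so that $a_i\le\theta_i/256$, and let $N_i=a_1+\dots+a_i$. By~\eqref{eq:count} we have $N_i\le(k_i+1)/16$, and hence
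\begin{equation}
\label{eq:decay}
2^{-k_i/2}\le\sqrt2\cdot2^{-8N_i}\le\sqrt2\,e^{-5.5N_i}.
\end{equation}
For every $c>0$, comparison with an integral gives
\begin{equation}
\label{eq:riemann}
\sum_ia_ie^{-cN_i}\le\int_0^\infty e^{-cs}\diff s=\frac1c .
\end{equation}

Let $Z_i$ be the number of active items $j<i$. Call $i$ \emph{lowered} if it is active and $Z_i\le k_i/4$. For $a_i>0$ put $c_i=2R_i/a_i$, so that $\Pr[w_i>c_i\mid i\text{ active}]\le1/2$. Define
\[
\tilde w_i=
\begin{cases}
\E[w_i\mid i\text{ active},\ w_i\le c_i],&\text{if $i$ is lowered},\\
w_i,&\text{otherwise.}
\end{cases}
\]

\medskip\noindent\textbf{Step 3: The regret is small.}
Let $g_i$ be given by Lemma~\ref{lem:flat} with $\delta=2^{-k_i}$. Then $g_i\ge0$ when $i$ is active. Since activity is determined by $w_i$, we also have $\E[g_i\one\{i\text{ active}\}]\le2^{-k_i}a_i$.

Condition on the set of active items, which determines the set of lowered items, and on $w_j$ for every item $j$ that is not lowered. The lowered coordinates remain independent, and each has the law of $w_i$ given that $i$ is active. Apply Lemma~\ref{lem:rigid}, with $\alpha=1/2$, to the restriction of $u$ to these coordinates, taken in increasing order. A lowered item $i$ has position at most $k_i/4+1$ in this order, so its coefficient is at most $4\cdot2^{k_i/2}$. We now remove the conditioning and use $w_i\le R$ for active items, followed by~\eqref{eq:decay} and~\eqref{eq:riemann}:
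\[
\E[\Delta(w,\tilde w)]
\le\sum_i4\cdot2^{k_i/2}\,\E[g_iw_i\one\{i\text{ active}\}]
\le4R\sum_ia_i2^{-k_i/2}
\le\frac{4\sqrt2}{5.5}R\le1.1R.
\]

\medskip\noindent\textbf{Step 4: The remaining value is small.}
The items with $w_i\le R$ are of three kinds.
\begin{itemize}
\item \emph{Lowered items.} Their expected contribution to $\sum_i\tilde w_i$ is at most $\sum_{i:a_i>0}a_ic_i\le2R$.

\item \emph{Active items that are not lowered.} The count $Z_i$ is independent of $w_i$, and
\[
\Pr[Z_i>k_i/4]\le4^{-k_i/4}\,\E[4^{Z_i}]\le2^{-k_i/2}e^{3N_i}\le\sqrt2\,e^{-2.5N_i}.
\]
By~\eqref{eq:riemann}, these items contribute at most $\sqrt2R/2.5\le0.6R$.

\item \emph{Inactive items.} Here $\tilde w_i=w_i\le\min(v_i,\sigma_i)$. If $\theta_i>0$, then
\[
\E[\min(v_i,\sigma_i)]-\E[\min(v_i,s_i)]\le\int_0^{\sigma_i}\min(\theta_i,R_i/t)\diff t=(1+\ln256)R_i,
\]
and if $\theta_i=0$ the difference is $0$. Next, $\E[\min(v_i,s_i)]-\E[\min(v_i,\tau_i)]$ is at most $R_i\ln2$ if $\tau_i>0$, and at most $R/m$ otherwise. So these items contribute at most $B+(2+9\ln2)R\le B+8.3R$.
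\end{itemize}
Lemma~\ref{lem:revenue} now gives $\E[p]\le4R+2(1.1R)+2(B+10.9R)=2B+28R$.
\end{proof}

\section{Guarantees at Every Equilibrium}
\label{sec:every}

We first show that Theorem~\ref{thm:main} cannot be extended to all equilibria.

\begin{proposition}
\label{prop:selection}
There are i.i.d.\ instances with $\OPT=\Omega(m\log m)$ in which every partition menu has an equilibrium of revenue at most $3m$.
\end{proposition}

\begin{proof}
Let $m=4^K$ with $K$ large, $H=2^K$ and $r=2m^2$. Each value is supported on $\{1,2,4,\dots,H\}\cup\{r\}$, with
\[
\Pr[v_i\ge2^j]=2^{-j}\quad(0\le j\le K),\qquad\Pr[v_i=r]=(1+1/m)/r.
\]
Then $R_i=1+1/m$, while $\Gamma_i\le1$ on $[0,r/2]$. For $k=2K+2$ it follows that $t_{i,k}>r/2$. At the scale $T=(1+1/m)H/2$ we have $n(T,k)=\sqrt m\ge16k$, so every item is eligible at $T$. Hence $B\ge m\,\E[\min(v_1,H/2)]\ge mK/2$, and $\OPT\ge\frac3{32}B=\Omega(m\log m)$.

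Now consider a ticket $(S,z,P)$. In each of three cases, it earns at most $3|S|$ at any equilibrium.
\begin{itemize}
\item If $P<|S|$, this is immediate.
\item If $z\le1/m$, it earns at most $z|S|\,\E[v_1]\le|S|$.
\item If $P\ge r/2$, it sells only when some value in $S$ equals $r$. The expected value of $S$ on this event is at most $2|S|+|S|H\cdot2m/r\le3|S|$.
\end{itemize}
In the remaining case, let every competitor in $S$ charge $1$. The ticket never sells, and each competitor earns $1$. A deviation to $q\le r/2$ earns at most $1$. After a deviation to $q>r/2>P$, the buyer takes the ticket whenever $v_i\ge q$, so the deviation earns at most $(1+1/m)(1-z)<1$. This is an equilibrium in which the ticket earns nothing.
\end{proof}

If we replace $1+1/m$ by $1+2^{-m}$ in this example, then $t_{i,k}\le1$ for all $k\le m$, and Lemma~\ref{lem:key} gives $\OPT=O(m)$. The truncated welfare is still $\Omega(m\log m)$. This is the gap mentioned in the introduction.

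\subsection{Competing with Robust Menus}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $c_i=\rho_i(\eps)$ and $B_\eps=\sum_i\E[\min(v_i,c_i,R)]$. We first bound $\OPT_\eps$. Fix a menu, and restrict competitor $i$ to the finite set
\[
Q_i=\{0\}\cup\{c_i(1-\eps)^j:0\le j\le J\},
\]
where $J$ is large enough that $c_i(1-\eps)^J\le\eps R_i$ for all $i$. Take a mixed equilibrium of this finite game.

Consider a price $q\notin Q_i$. If $q\le\eps R_i$, it earns at most $\eps R_i$. Otherwise let $q'$ be the largest point of $Q_i$ below $q$. Either $q'=c_i$ or $q'\ge(1-\eps)q$, and in both cases $\Gamma_i(q')\ge(1-\eps)\Gamma_i(q)$. By~\eqref{eq:subgradient}, the second factor of~\eqref{eq:payoff} is no smaller at $q'$ than at $q$. So $q$ earns at most $\eps R_i$ more than $q'$. Our profile is therefore an $\eps$-equilibrium of the unrestricted game, and it has $w_i\le\min(v_i,c_i)$. Lemma~\ref{lem:revenue} with $\tilde w=w$ gives
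\[
\OPT_\eps\le4R+2B_\eps=8R+4P,\qquad\text{where }P:=B_\eps/2-R.
\]

If $P>0$, consider the single ticket $(\{1,\dots,m\},\eps,P)$. The price $r_i$ earns competitor $i$ at least $(1-\eps)R_i$, and every price below $c_i$ earns less. So $q_i\ge c_i$ at every equilibrium. By Lemma~\ref{lem:chernoff} with $T=R$ and $\lambda=1$, the ticket sells with probability at least $1/2$ and earns at least $\eps P/2$. The separate lotteries of~\eqref{eq:separate} earn at least $\frac7{32}R$ at every equilibrium, because prices below their floors are strictly dominated. With $L=\max(\eps P/2,\frac7{32}R)$, we conclude that $\OPT_\eps\le(37+8/\eps)L$.
\end{proof}

\subsection{Large Markets}
\label{sec:large}

Let $W_\delta=\sum_i\E[\min(v_i,\rho_i(\delta))]$ and $r_{\max}=\max_ir_i$. Part (a) below extends the truncated welfare bound of~\cite{BCL24} to lotteries, and replaces the largest monopoly price by the smallest.

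\begin{theorem}[General version of Theorem~\ref{thm:large-informal}]
\label{thm:large}
For every product distribution:
\begin{enumerate}
\item[(a)] $\OPT\le W_0$.
\item[(b)] If $0<\delta<1/4$ and $W_\delta\ge r_{\max}/\delta^3$, then some menu of lotteries for the grand bundle earns at least $(1-4\delta)W_\delta$ at every equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix a menu, an equilibrium and $\eta>0$. In this proof, call $i$ active if $w_i\ge r_i$. Lemma~\ref{lem:flat} with $\delta=0$ gives $g_i=0$ almost surely when $i$ is active. We have $\Pr[r_i\le v_i\le r_i+\eta]>0$, since otherwise $\Gamma_i(r_i+\eta)>R_i$. As $q_i$ is independent of $v_i$, every item that is active with positive probability satisfies $\Pr[w_i\le r_i+\eta\mid i\text{ active}]>0$.

Condition on the active set and on the inactive coordinates, and apply Lemma~\ref{lem:rigid} to the active coordinates with $c_i=r_i+\eta$. We obtain a vector $\tilde w$ with $\tilde w_i\le\min(v_i,r_i)+\eta$ for all $i$ and $\Delta(w,\tilde w)=0$ almost surely. Thus $p(w)=x(w)\cdot\tilde w-u(\tilde w)\le\sum_i\tilde w_i$, and $\E[p]\le W_0+m\eta$. Now let $\eta\to0$.

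(b) Put $\Lambda=r_{\max}/\delta$ and $P=(1-2\delta)W_\delta$. For each $z\in[0,1]$, offer the grand bundle with probability $z$ at the price
\[
\int_0^z\Big(P+\Lambda\ln\frac1{1-s}\Big)\diff s\ \ge\ zP .
\]
A buyer with $\sum_iw_i=V$ selects $z=\phi(V):=1-e^{-(V-P)^+/\Lambda}$.

Suppose that competitor $i$ raises his price from $q<\rho_i(\delta)$ to $r_i$. The second factor of~\eqref{eq:payoff} is positive, and it is multiplied by at least $e^{-r_i/\Lambda}\ge1-\delta$. The first factor rises from less than $(1-\delta)R_i$ to $R_i$. The change is strictly profitable, so $q_i\ge\rho_i(\delta)$ at every equilibrium.

Hence $V\ge\sum_i\min(v_i,\rho_i(\delta))$. This sum has mean $W_\delta$ and variance at most $r_{\max}W_\delta$. By Chebyshev's inequality, $V\ge(1-\delta)W_\delta$ with probability at least $1-\delta$. On this event, $1-\phi(V)\le e^{-\delta W_\delta/\Lambda}\le e^{-1/\delta}\le\delta$. The revenue is therefore at least $(1-\delta)^2P\ge(1-4\delta)W_\delta$.
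\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large-informal}]
By upper semicontinuity of $\Gamma_1$, we have $\rho_1(\delta)\uparrow r_1$ as $\delta\downarrow0$. Take $\delta=m^{-1/4}$. Then $W_\delta=(1-o(1))W_0=\Theta(m)$, so the condition of Theorem~\ref{thm:large}(b) holds for large $m$. The two parts of that theorem give the result.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclusion}

A principal who can commit to lotteries has a simple, efficiently computable and approximately optimal menu against single-item competitors, for every product distribution. Her optimal revenue is $\Theta(B+R)$. Unlike a monopolist's revenue, it is sensitive to exponentially small changes in the revenue curves.

We have not optimized the factor $150$. We also do not obtain a universal constant against the best revenue that can be guaranteed at every exact equilibrium, since the factor in Theorem~\ref{thm:robust} grows as $\eps\to0$. Can that benchmark be approximated by any efficiently described menu of lotteries? Finally, our competitors post prices. It would be interesting to let them use lotteries too, as the follower does in~\cite{LS25}, in which case the order of the buyer's visits becomes part of the problem.

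\appendix

\section{Missing Proofs from the Preliminaries}
\label{app:tools}

\begin{proof}[Proof of Lemma~\ref{lem:chernoff}]
For $s\in[0,1]$ we have $2^{-s}\le1-s/2\le2^{-s/2}$. So each summand $Y_j$ satisfies $\E[2^{-Y_j/T}]\le1-\E[Y_j]/(2T)\le2^{-\E[Y_j]/(2T)}$. Multiply over $j$, and apply Markov's inequality to $2^{-Y/T}$.
\end{proof}

For Lemma~\ref{lem:exists} we use a theorem of Monteiro and Page~\cite{MP07}, which builds on Reny~\cite{Ren99}. Consider a game with compact metric strategy spaces and bounded measurable payoffs $\pi_i$. It is \emph{uniformly payoff secure} if for all $i$, $q_i$ and $\eta>0$ there is a strategy $q_i'$ such that every $q_{-i}$ has a neighborhood on which $\pi_i(q_i',\cdot)\ge\pi_i(q_i,q_{-i})-\eta$. The theorem implies that such a game has a mixed Nash equilibrium whenever $\sum_i\pi_i$ is upper semicontinuous.

\begin{proof}[Proof of Lemma~\ref{lem:exists}]
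Consider the auxiliary game in which each $i\in S$ chooses $q_i\in[0,r_i]$ and receives
\[
\pi_i(q)=\Gamma_i(q_i)\cdot\E\Big[1-\phi\Big(q_i+\sum_{j\in S\setminus\{i\}}\min\big(v_j,\max(q_j,T)\big)\Big)\Big].
\]
This is his true payoff when the other prices are raised to at least $T$. The function $1-\phi$ is upper semicontinuous. By Fatou's lemma, so is the expectation, as a function of $q$. Thus $\pi_i$ is a product of bounded non-negative upper semicontinuous functions, and is itself upper semicontinuous.

Payoff security is trivial at $q_i=0$. For $q_i>0$, let $\gamma=\min(1/2,\eta/R_i)$ and $q_i'=(1-\gamma)q_i$. Then $\Gamma_i(q_i')\ge(1-\gamma)\Gamma_i(q_i)$. If $\|q'_{-i}-q_{-i}\|_1<\gamma q_i$, then the argument of $\phi$ is no larger at $q'$ than at $q$. Hence $\pi_i(q')\ge(1-\gamma)\pi_i(q)\ge\pi_i(q)-\eta$.

So the auxiliary game has a mixed equilibrium. By hypothesis, prices below $T$ are strictly dominated in that game, so all equilibrium prices are at least $T$ almost surely. Against such prices, $\pi_i$ is the true payoff. Finally, no price above $r_i$ is better than $r_i$, because $\Gamma_i\le R_i$ and $\phi$ is non-decreasing. The profile is therefore an equilibrium of the true game.
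\end{proof}

\end{document}
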